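\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\items}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MMS}{\widehat{MMS}}
\newcommand{\MES}{\widehat{MES}}

\title{Dominating Every Feasible Share Beyond Additive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Agents with arbitrary entitlements divide indivisible goods, and each may measure her bundle against a feasible share of her own choosing. For additive valuations, Babaioff and Feige determined the fraction of every feasible share that can be guaranteed: $\frac12$ ex-post and $1/\gamma\simeq0.591$ ex-ante. They also showed that no constant fractions can be guaranteed in both senses at once. We study this question for non-additive valuations.

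For submodular valuations we give a single lottery that provides every agent a fraction $\beta\simeq0.539$ of every feasible share, both in expectation and, up to one item, in every outcome. The constant $\beta$ is the best that polynomially many value queries can approach. Without a limit on queries, the optimal ex-ante ratio remains exactly $1/\gamma$ for all classes between additive and XOS. Both results follow from exact formulas for each vector of entitlements. We do not determine the optimal ex-post ratio without the one-item relaxation.
\end{abstract}

\section{Introduction}

People who divide an estate may agree on their entitlements and still disagree on what is fair. Babaioff and Feige~\cite{BF24} proposed to let each agent name any \emph{feasible} share, and to seek an outcome that gives all agents a large fraction of the shares they named. They identified the benchmark behind this requirement for every class of valuations, and solved the resulting allocation problem for additive valuations. In this paper goods may be substitutes, so valuations need not be additive.

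\subsection{Background}

There are $n\ge2$ agents and a set $\items$ of $m$ goods. Agent $i$ has a valuation $v_i$ and an entitlement $b_i>0$, with $\sum_i b_i=1$. A \emph{share} assigns a target value to each pair $(v_i,b_i)$. It is \emph{feasible} for a class of valuations if in every instance all targets can be met, by an allocation (ex-post) or in expectation by a lottery (ex-ante).

Let $k_i=\lfloor1/b_i\rfloor$. Taking maxima over partitions of $\items$ into $k_i$ bundles, define
\[
\MMS_i=\max_{B_1,\dots,B_{k_i}}\ \min_j v_i(B_j),
\qquad
\MES_i=\max_{B_1,\dots,B_{k_i}}\ \frac1{k_i}\sum_j v_i(B_j).
\]
By~\cite{BF24}, $\MMS_i$ is the largest value that a feasible ex-post share can assign to $(v_i,b_i)$, and $\MES_i$ is the largest value that a feasible ex-ante share can assign. Since $\MES_i\ge\MMS_i$, a fraction of $\MES_i$ is at least that fraction of every feasible share of either kind.

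Our constants come from the sequence $a_1=1$, $a_{j+1}=a_j(a_j+1)$, which begins $1,2,6,42,1806$. Put
\[
s_n=\sum_{j=1}^n\frac1{a_j},\qquad \gamma=\lim_{n\to\infty}s_n\simeq1.691.
\]
For additive valuations the optimal ratios are $\frac12$ ex-post and $1/\gamma$ ex-ante, and no lottery is guaranteed to achieve constant ratios in both senses~\cite{BF24}.

\subsection{Our Results}

Define $\beta\simeq0.5391$ by the first equation below. For an entitlement vector $b$, define $r(b)\in(0,1)$ by the second:
\begin{equation}\label{eq:def}
\sum_{j=1}^\infty\Bigl(1-(1-\beta)^{1/a_j}\Bigr)=1,
\qquad
\sum_{i=1}^n\Bigl(1-(1-r(b))^{1/k_i}\Bigr)=1.
\end{equation}
Both left-hand sides are continuous and increasing in the unknown, so the solutions are unique.

\subsubsection{Submodular valuations}

Our main result is a best-of-both-worlds guarantee. It shows that the impossibility of~\cite{BF24} disappears once the ex-post requirement is relaxed by one item, even for submodular valuations.

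\begin{theorem}\label{thm:main}
For submodular valuations and any entitlement vector $b$, there is a lottery over allocations $(A_1,\dots,A_n)$ such that for every agent $i$:
\begin{enumerate}
\item $\E[v_i(A_i)]\ge r(b)\cdot\MES_i$.
\item In every outcome, some item $e$ satisfies $v_i(A_i\cup\{e\})\ge r(b)\cdot\MES_i$.
\end{enumerate}
Moreover, $\inf_b r(b)=\beta$.

For every $\varepsilon>0$, a randomized algorithm achieves the ratio $r(b)-\varepsilon$ with a number of value queries polynomial in $m$, $1/\varepsilon$ and $1/\min_i b_i$. Its second guarantee holds for all agents together with probability at least $1-\varepsilon$.
\end{theorem}

The ratio is optimal for every entitlement vector. This is so even if only one of the two guarantees is required, and only against ex-post shares.

\begin{theorem}\label{thm:queries}
Fix $b$ and $\varepsilon>0$. There is $\kappa>0$ such that the following holds for infinitely many $m$. For every randomized algorithm making at most $e^{\kappa m}$ value queries, there are submodular valuations and an agent $i$ with $\MMS_i>0$ and
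\[
\E\Bigl[\max_{e\in\items}v_i(A_i\cup\{e\})\Bigr]\le(r(b)+\varepsilon)\cdot\MMS_i .
\]
\end{theorem}

As $\beta>\frac12$, the ex-post guarantee of~\cite{BF24} extends to submodular valuations when items are small.

\begin{corollary}
Suppose valuations are submodular and $v_i(\{e\})\le0.039\cdot\MMS_i$ for all $i$ and $e$. Then some allocation gives every agent at least half of every feasible ex-post share.
\end{corollary}

\subsubsection{XOS valuations}

If queries are not limited, the ex-ante ratio is higher and holds for a larger class. Let
\[
R(b)=\frac{1-\prod_i(1-1/k_i)}{\sum_i1/k_i}.
\]

\begin{theorem}\label{thm:xos}
For XOS valuations and any entitlement vector $b$, some lottery gives every agent $i$ expected value at least $R(b)\cdot\MES_i$. For no $b$ can $R(b)$ be replaced by a larger number. Among vectors with $n$ agents, the minimum of $R(b)$ is $1/s_n$.

Consequently, for every class that contains the additive valuations and is contained in XOS, the optimal fraction of every feasible ex-ante share is exactly $1/\gamma$.
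\end{theorem}

With equal entitlements, moving from additive to XOS valuations lowers the ex-ante ratio from $1$ to $1-1/e$. With arbitrary entitlements, the same move leaves the worst-case ratio unchanged. For submodular valuations, the theorems separate what exists ($0.591$) from what value queries can find ($0.539$).

\subsubsection{What we do not prove}

The strongest extension of~\cite{BF24} would be an allocation giving every submodular, XOS or subadditive agent $\frac12\MMS_i$, with no added item and no bound on item values. We do not obtain this. It would imply that $\frac12$-MMS allocations exist for equal entitlements, which is open for all three classes.

\subsection{Overview of Our Techniques}

The entitlements enter only through the inequality
\begin{equation}\label{eq:budget}
\sum_{i=1}^n\frac1{k_i+1}<1,
\end{equation}
which holds because $b_i>1/(k_i+1)$.

For Theorem~\ref{thm:main}, agent $i$ first receives the same fraction $x_i$ of every item. This is worth a fraction $1-(1-x_i)^{k_i}$ of $\MES_i$, and equalizing these fractions gives $r(b)$. We then round the fractional allocation. While an agent has two or more fractional items, no rounding step lowers her value, apart from an arbitrarily small error. Once she has only one, the steps preserve her expected value. Theorem~\ref{thm:queries} shows that value queries cannot locate the agents' partitions, so uniform fractions are essentially all that an algorithm can use.

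For Theorem~\ref{thm:xos}, every agent requests a random bundle of her partition, and conflicts are resolved item by item. In both settings, it remains to solve an extremal problem over the integer vectors satisfying~\eqref{eq:budget}. The sequence $(a_j)$ is extremal for both problems.

\subsection{Related Work}

The domination question was posed for equal entitlements in~\cite{BF22} and for arbitrary entitlements in~\cite{BF24}. Our proof of Lemma~\ref{lem:sylvester} follows the scheme of~\cite{BF24}, which examines the first deviation from $(a_j)$.

For equal entitlements, the known ex-post guarantees include $\frac{10}{27}$-MMS for submodular valuations~\cite{BUF23}, $\frac5{16}$-MMS for XOS valuations~\cite{LS26}, and $\frac19$-MMS for subadditive valuations~\cite{Sub26}. The optimal ex-ante ratios are $1-1/e$ for XOS and $\frac12$ for subadditive valuations~\cite{Fei09,FG25}. In particular, Theorem~\ref{thm:xos} cannot extend to subadditive valuations. Feige~\cite{Fei26} combines ex-ante and ex-post guarantees for these classes under equal entitlements, and points out a difficulty with unequal ones. For arbitrary entitlements, \cite{BUF23,FG25} approximate the anyprice share. That share is a different benchmark, and it can be $0$ when $\MMS_i$ is positive.

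Our tools come from earlier work. The analysis of uniform sampling is in the spirit of Vondr\'ak~\cite{Von08}. Cycle cancelling for multilinear extensions is due to Chekuri, Kulkarni, Kulkarni and Mehta~\cite{CKKM24}. We combine it with randomized path moves, as in dependent rounding~\cite{GKPS06}. The query lower bound uses the method of~\cite{MSV08,Von13}. The contention resolution lemma is due to Feige and Vondr\'ak~\cite{FV10}.

\section{Model and Preliminaries}

Valuations are monotone and satisfy $v(\emptyset)=0$. We assume that none is identically zero, as the guarantees are trivial for such an agent. Write $v(e\mid S)=v(S\cup\{e\})-v(S)$. A valuation is \emph{submodular} if $v(e\mid S)$ is non-increasing in $S$. It is \emph{XOS} if it is a maximum of nonnegative additive valuations. Every submodular valuation is XOS. A \emph{value query} returns $v_i(S)$ for a chosen $i$ and $S$.

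The \emph{multilinear extension} of $v$ is $F(x)=\E[v(X)]$, where $X$ contains each item $e$ independently with probability $x_e$. If $v$ is submodular and $\eta=\max_e v(\{e\})$, then $0\le\partial_eF\le\eta$ and $\partial_e\partial_fF\le0$. Hence for distinct items $e,f$ and numbers $t,t'$ of the same sign,
\begin{equation}\label{eq:swap}
F(x+t\mathbf 1_e-t'\mathbf 1_f)\ge F(x)+t\,\partial_eF(x)-t'\,\partial_fF(x).
\end{equation}

We use the following facts from~\cite{BF24}.

\begin{proposition}[\cite{BF24}]\label{prop:BF}
\begin{enumerate}
\item For every $t\ge 1$, $\sum_{j<t}\frac1{a_j+1}=1-\frac1{a_t}$.
\item Every entitlement vector with $n\ge2$ agents satisfies $\sum_i1/k_i\le s_n$.
\item The vector $b_j=\frac1{a_j+1}+\frac1{na_{n+1}}$, for $1\le j\le n$, is an entitlement vector with $k_j=a_j$. With this vector and identical additive valuations, no lottery gives every agent more than $\MES_j/s_n$.
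\end{enumerate}
\end{proposition}

\section{Best of Both Worlds for Submodular Valuations}

\subsection{A Fractional Allocation}

\begin{lemma}\label{lem:uniform}
Let $v$ be submodular, let $B_1,\dots,B_k$ partition $\items$, and let $\mu=\frac1k\sum_jv(B_j)$. Then $F(x\mathbf 1)\ge(1-(1-x)^k)\mu$ for every $x\in[0,1]$.
\end{lemma}

\begin{proof}
Let $f(x)=F(x\mathbf 1)$, and let $X$ be the corresponding random set. For every item, $\E[v(e\mid X)]=(1-x)\,\partial_eF(x\mathbf 1)$. Submodularity and monotonicity give $\sum_{e\in B_j}v(e\mid X)\ge v(B_j)-v(X)$. Summing over $j$ and taking expectations,
\[
(1-x)f'(x)\ge k(\mu-f(x)).
\]
So $(\mu-f(x))/(1-x)^k$ is non-increasing on $[0,1)$. At $x=0$ it equals $\mu$. The case $x=1$ follows by continuity.
\end{proof}

\subsection{Rounding}

A \emph{fractional allocation} is a nonnegative array $(x_{ie})$ with $\sum_ix_{ie}=1$ for every item $e$. Let $F_i$ be the multilinear extension of $v_i$, and let $\eta_i=\max_ev_i(\{e\})$.

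\begin{lemma}\label{lem:round}
For submodular valuations and any fractional allocation $x$, there is a lottery with the following properties for every $i$. First, $\E[v_i(A_i)]\ge F_i(x_i)$. Second, in every outcome some item $e$ satisfies $v_i(A_i\cup\{e\})\ge F_i(x_i)$.
\end{lemma}

\begin{proof}
Fix $0<\delta<1$. We first prove both guarantees with an additive loss of $2nm\delta\eta_i$.

Let $H$ be the bipartite graph of pairs $(i,e)$ whose current entry lies strictly between $0$ and $1$. An item that is incident with an edge of $H$ has degree at least two. Thus, as long as $H$ has an edge, it contains a cycle, or a path whose two ends are agents of degree one. Write this cycle or path as
\[
i_0,\ e_1,\ i_1,\ \dots,\ e_\ell,\ i_\ell,
\]
with $i_\ell=i_0$ for a cycle.

For each of its edges choose a number $D_{ie}\in(0,\eta_i]$ within $\delta\eta_i$ of the current value of $\partial_eF_i$. Choose $t_1,\dots,t_\ell>0$ such that
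\[
t_jD_{i_je_j}=t_{j+1}D_{i_je_{j+1}}\qquad(1\le j<\ell).
\]
For a real $\theta$, consider moving an amount $\theta t_j$ of item $e_j$ from $i_{j-1}$ to $i_j$, for all $j$. The values of $\theta$ that keep all entries in $[0,1]$ form an interval with $0$ in its interior. We move to one of its endpoints, as follows.
\begin{itemize}
\item For a cycle, take an endpoint at which $\theta\,(t_\ell D_{i_0e_\ell}-t_1D_{i_0e_1})\ge0$.
\item For a path, take a random endpoint, with probabilities such that $\E[\theta]=0$.
\end{itemize}
Every step makes another entry integral, and integral entries never change. So the process ends with an allocation after at most $nm$ steps.

Suppose that agent $i$ lies on the cycle or in the interior of the path. Two of her entries change, in opposite directions, each by at most $1$. The linear term in~\eqref{eq:swap} would be nonnegative with the numbers $D_{ie}$ in place of the derivatives. Hence $F_i$ falls by at most $2\delta\eta_i$, whichever endpoint is chosen.

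Suppose instead that $i$ is an end of the path. Only one of her entries changes, and $F_i$ is linear in that entry. So the expectation of $F_i$ is unchanged. Summing over the steps proves the ex-ante guarantee.

For the ex-post guarantee, consider the first time at which $i$ has at most one fractional entry. She was not an end of a path in any earlier step, so at this time $F_i$ is at least its initial value minus $2nm\delta\eta_i$. Let $S$ be the set of items that she then holds in full. Let $e$ be her fractional item, or any item if she has none. By monotonicity, $v_i(S\cup\{e\})$ is at least the current value of $F_i$. Finally, $S\subseteq A_i$.

Now let $\delta\to0$. There are finitely many allocations, so for small enough $\delta$ the ex-post guarantee holds with no loss. A limit point of these lotteries satisfies both guarantees exactly.
\end{proof}

\subsection{The Worst Entitlement Vector}

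Let $c=-\ln(1-\beta)$ and $g(k)=1-e^{-c/k}$, so that $\sum_jg(a_j)=1$. With $0.78$ in place of $c$, the first four terms of this sum already exceed $1$. Hence $c<0.78$.

\begin{lemma}\label{lem:sylvester}
Positive integers $k_1,\dots,k_n$ satisfying~\eqref{eq:budget} have $\sum_ig(k_i)\le1$.
\end{lemma}

\begin{proof}
Let
\[
\varphi(q)=\frac{1-e^{-cq}}q=\int_0^ce^{-qs}\,ds,
\]
so that $g(k)=\varphi(1/k)/k$. For $q\ge0$, the function $\varphi$ is convex and decreasing, with $\varphi(0)=c$ and $\varphi'\ge-c^2/2$.

The inequality $\frac1{e^z-1}\ge\frac1z-\frac12$, valid for $z>0$, shows that on $(0,1]$
\[
\frac{d}{dq}\ln\bigl((1+q)\varphi(q)\bigr)
=\frac1{1+q}+\frac c{e^{cq}-1}-\frac1q
\ge\frac1{1+q}-\frac c2>0.
\]
Therefore $(k+1)g(k)$ is decreasing in $k$.

Sort the integers so that $k_1\le\dots\le k_n$. If $k_j=a_j$ for all $j\le n$, we are done. Otherwise let $t$ be the first index with $k_t\ne a_t$, and put $a=a_t$. By Proposition~\ref{prop:BF} and~\eqref{eq:budget}, $\sum_{i\ge t}\frac1{k_i+1}<\frac1a$. This forces $k_t\ge a$, and hence $k_i\ge a+1$ for all $i\ge t$. It follows that
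\[
\sum_{i\ge t}g(k_i)\le\frac{a+2}a\,g(a+1).
\]
It suffices to bound the right-hand side by $\sum_{j\ge t}g(a_j)$.

If $t=1$, the right-hand side is $3g(2)$. This is less than $1$, because $c<0.78<2\ln\frac32$.

If $t\ge2$, put $p=1/a$ and $u=1/a_{t+1}\le\frac16$. Then $\frac1{a+1}=p-u$, and
\[
\frac{a+2}a\,g(a+1)=(p+u)\,\varphi(p-u).
\]
By convexity and the bound on $\varphi'$,
\begin{align*}
g(a_t)+g(a_{t+1})=p\,\varphi(p)+u\,\varphi(u)
&\ge(p+u)\,\varphi\Bigl(p-u+\frac{2u^2}{p+u}\Bigr)\\
&\ge(p+u)\,\varphi(p-u)-c^2u^2 .
\end{align*}
The next term of the series covers the deficit. Indeed, $1/a_{t+2}=u^2/(1+u)$ is at least $\frac67u^2$ and at most $\frac1{42}$. Thus
\[
g(a_{t+2})\ge\tfrac67u^2\cdot\tfrac{83}{84}\,c>0.84\,c\,u^2>c^2u^2. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Set $x_{ie}=1-(1-r(b))^{1/k_i}$ for every item $e$. By~\eqref{eq:def}, this is a fractional allocation. Lemma~\ref{lem:uniform}, applied to a partition attaining $\MES_i$, gives $F_i(x_i)\ge r(b)\cdot\MES_i$. Lemma~\ref{lem:round} now yields the lottery.

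Lemma~\ref{lem:sylvester} implies $r(b)\ge\beta$. Conversely, let $\rho>\beta$. For large $n$ we have $\sum_{j\le n}(1-(1-\rho)^{1/a_j})>1$, so the vector of Proposition~\ref{prop:BF} has $r(b)<\rho$. Hence $\inf_br(b)=\beta$.

It remains to bound the number of queries. The array $x$ depends only on $b$, and the numbers $\eta_i$ take $nm$ queries. Beyond these, the rounding needs only the numbers $D_{ie}$, at most $(nm)^2$ in total.

Let $K=\max_ik_i$ and $\delta=\varepsilon/(4nmK)$. Each derivative is the expectation of a marginal value in $[0,\eta_i]$. Estimate it by a sample average, and raise the estimate to $\delta\eta_i$ if it is lower. By Hoeffding's inequality, $O(\delta^{-2}\log(nm/\delta))$ samples make the error at most $\delta\eta_i$, except with probability $\delta/(nm)^2$. The error never exceeds $\eta_i$.

Consequently, with probability at least $1-\delta$ all ex-post losses are at most $2nm\delta\eta_i$. The expected loss is at most $4nm\delta\eta_i$. Since $\eta_i\le v_i(\items)\le k_i\MES_i$, both losses are at most $\varepsilon\MES_i$. \qed

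\section{A Tight Impossibility for Value Queries}

We use the smoothing construction of Vondr\'ak. The statement below is its specialization to the function on $k$ elements that has value $1$ on every nonempty set.

\begin{lemma}[\cite{Von13}; see also~\cite{MSV08}]\label{lem:smooth}
For every $k\ge1$ and $\zeta>0$ there are $\delta>0$ and $\Phi:[0,1]^k\to\mathbb R$ with the following properties.
\begin{enumerate}
\item $\bigl|\Phi(y)-\bigl(1-\prod_j(1-y_j)\bigr)\bigr|\le\zeta$ for all $y$.
\item If $\bar y$ is the average coordinate of $y$ and $\|y-\bar y\mathbf 1\|_2^2\le\delta$, then $\Phi(y)=\Phi(\bar y\mathbf 1)$.
\item For disjoint nonempty sets $B_1,\dots,B_k$ of equal size, the set function
\[
S\mapsto\Phi\bigl(|S\cap B_1|/|B_1|,\dots,|S\cap B_k|/|B_k|\bigr)
\]
is monotone and submodular.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:queries}]
Fix a small $\zeta>0$. Let $\Phi_i$ and $\delta_i$ be given by Lemma~\ref{lem:smooth} for $k=k_i$. Let $m$ be a large common multiple of the $k_i$. For each agent, choose a uniformly random partition of $\items$ into $k_i$ equal parts. Let $v_i$ be the associated set function from the lemma, minus $\Phi_i(0)$. Then
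\[
\MMS_i\ge1-2\zeta,\qquad v_i(\items)\le1+2\zeta,\qquad v_i(\{e\})\le k_i/m+2\zeta .
\]

Consider a \emph{reference run} of the algorithm, in which a query $(i,S)$ is answered by
\[
w_i(S)=\Phi_i\bigl(\tfrac{|S|}m\mathbf 1\bigr)-\Phi_i(0)\le1-\bigl(1-\tfrac{|S|}m\bigr)^{k_i}+2\zeta .
\]
This run is independent of the partitions. For a fixed set $S$, Hoeffding's inequality for sampling without replacement gives
\[
\Pr[v_i(S)\ne w_i(S)]\le2k_i\exp(-2\delta_im/k_i^2).
\]
Take $\kappa=\min_i\delta_i/k_i^2$, and apply a union bound to the queries and the $n$ output bundles of the reference run. With probability $1-o(1)$, the true run coincides with the reference run, and $v_i(A_i)=w_i(A_i)$ for all $i$.

Let $z_i$ be the expectation of $|A_i|/m$ in the reference run. Since $\sum_iz_i\le1$, equation~\eqref{eq:def} gives an agent $i$ with $z_i\le1-(1-r(b))^{1/k_i}$. The function $1-(1-z)^{k_i}$ is concave and increasing. So in the true run, with the expectation also taken over the partitions,
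\[
\E[v_i(A_i)]\le r(b)+2\zeta+o(1).
\]
Some fixed choice of partitions satisfies this bound. Adding one item increases the value by at most $2\zeta+o(1)$. Choosing $\zeta$ small and then $m$ large proves the theorem.
\end{proof}

\section{Ex-ante Domination for XOS Valuations}

Throughout this section, $q_i=1/k_i$.

\subsection{The Optimal Ratio for Each Entitlement Vector}

The next lemma is the fair contention resolution of~\cite{FV10}. We include a proof because here $\sum_iq_i$ may exceed $1$.

\begin{lemma}\label{lem:contention}
Suppose that agents request an item independently, agent $i$ with probability $q_i$. There is a randomized rule, depending only on the set of requesting agents, that gives the item to each agent with probability at least $R(b)$ conditioned on her request.
\end{lemma}

\begin{proof}
For a nonempty set $J$ of agents, let $P_J=\prod_{i\in J}(1-q_i)$ and $Q_J=\sum_{i\in J}q_i$. The probability that exactly one member of $J$ requests the item is at least $Q_JP_J$. Hence $(1-P_J)/Q_J\ge P_J$.

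Adding an agent $h$ to $J$ increases the numerator by $q_hP_J$ and the denominator by $q_h$, so it cannot increase the ratio. Thus $1-P_J\ge R(b)Q_J$ for every $J$.

Now give each possible set of requesters a supply equal to its probability, which it may send to its own members. Give agent $i$ a demand of $R(b)q_i$. The inequalities above are Hall's conditions for this transportation problem. A feasible flow specifies the rule.
\end{proof}

\begin{proposition}\label{prop:exact}
For XOS valuations and entitlements $b$, the largest fraction of $\MES_i$ that can always be given to all agents in expectation is $R(b)$.
\end{proposition}

\begin{proof}
Each agent independently requests a uniformly random bundle of a partition attaining $\MES_i$. Every item is then requested by agent $i$ with probability $q_i$. Apply Lemma~\ref{lem:contention} to each item, and assign leftover items arbitrarily.

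Condition on agent $i$ requesting bundle $B$. The other requests are independent of this choice, so she receives each item of $B$ with probability at least $R(b)$. Some additive valuation lies below $v_i$ and agrees with it on $B$. Hence her conditional expected value is at least $R(b)v_i(B)$. Averaging over $B$ gives the guarantee.

For tightness, let $\items=[k_1]\times\dots\times[k_n]$, and let $B_{ij}$ consist of the items whose $i$th coordinate is $j$. The valuation
\[
v_i(S)=\max_j\frac{|S\cap B_{ij}|}{|B_{ij}|}
\]
is XOS and has $\MES_i=1$. Given an allocation, let $j_i$ attain the maximum for $A_i$. The bundles $A_i$ are disjoint, so
\[
\sum_iq_iv_i(A_i)=\frac1m\sum_i|A_i\cap B_{ij_i}|
\le\frac1m\Bigl|\bigcup_iB_{ij_i}\Bigr|=1-\prod_i(1-q_i).
\]
Therefore, under every lottery some agent has expected value at most $R(b)$.
\end{proof}

\subsection{The Worst Entitlement Vector}

\begin{lemma}\label{lem:nomajority}
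If $k_i\ge2$ for all $i$, then $R(b)\ge0.593$.
\end{lemma}

\begin{proof}
Let $Q=\sum_iq_i$ and $L=-\sum_i\ln(1-q_i)$, so that $R(b)=(1-e^{-L})/Q$. Put $u_i=\frac1{k_i+1}=\frac{q_i}{1+q_i}$. Then $\sum_iu_i<1$, and $q_i\le\frac{k+1}k\,u_i$ whenever $k_i\ge k$.

We first show that $Q\le\frac{205}{144}$. At most two agents have $k_i=2$, and there are three cases.
\begin{itemize}
\item At most one agent has $k_i=2$. Then $Q\le\frac12+\frac43\cdot\frac23=\frac{200}{144}$.
\item Two agents have $k_i=2$, and none has $k_i=3$. Then $Q\le1+\frac54\cdot\frac13=\frac{204}{144}$.
\item Two agents have $k_i=2$, and one has $k_i=3$. The other agents have $\sum u_i<\frac1{12}$, and so each has $k_i\ge12$. Then $Q\le\frac43+\frac{13}{12}\cdot\frac1{12}=\frac{205}{144}$.
\end{itemize}

Next, for $q=1/k$ with $k\ge2$ and $u=q/(1+q)$, we claim that
\[
-\ln(1-q)\ge\max\{q,\ \ 1.5q-0.5u,\ \ 2.75q-2.05u\}.
\]
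The first two bounds follow from $-\ln(1-q)\ge q+q^2/2$. So does the third when $q\le\frac14$, since it then reduces to $1.25q-q^2/2\le0.3$. For $k=2$ and $k=3$, the third expression is below $0.692<\ln2$ and $0.405<\ln\frac32$, respectively. Summing over the agents,
\[
L\ge\max\{Q,\ \ 1.5Q-0.5,\ \ 2.75Q-2.05\}.
\]

Use these three bounds on the intervals $[0,1]$, $[1,\frac54]$ and $[\frac54,\frac{205}{144}]$, respectively. On each interval the resulting lower bound for $1-e^{-L}-0.593Q$ is concave in $Q$, so only the endpoints need to be checked. At $Q=0$ it is zero. At the other endpoints,
\begin{align*}
1-e^{-1}&>0.632>0.593,\\
1-e^{-1.3875}>1-e^{-1.375}&>0.747>0.593\cdot\tfrac54,\\
1-e^{-1.8649}&>0.845>0.593\cdot\tfrac{205}{144}. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:xos}]
Proposition~\ref{prop:exact} proves the first two assertions. We show that $R(b)\ge1/s_n$. Let $Q=\sum_iq_i$.

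If some $k_i=1$, then $R(b)=1/Q\ge1/s_n$ by Proposition~\ref{prop:BF}. Suppose therefore that all $k_i\ge2$. For $n\ge4$, Lemma~\ref{lem:nomajority} gives
\[
R(b)\ge0.593>\tfrac{42}{71}=1/s_4\ge1/s_n.
\]
For smaller $n$, use $\prod_i(1-q_i)\le(1-Q/n)^n$. If $n=2$, then $Q\le1$ and $R(b)\ge1-Q/4\ge\frac34>1/s_2$. If $n=3$, then~\eqref{eq:budget} gives $Q\le\frac43$, and
\[
R(b)\ge1-\frac Q3+\frac{Q^2}{27}\ge\frac{151}{243}>\frac35=1/s_3.
\]

The vector with $k_j=a_j$ has $R(b)=1/s_n$. By Proposition~\ref{prop:BF}, that ratio cannot be exceeded even for additive valuations. Letting $n\to\infty$ proves the final assertion.
\end{proof}

\end{document}
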